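\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{questionintro}{Question}
\newtheorem*{remintro}{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}

\title{On quasi--Gorenstein $W\cO$--rational and quasi--$F$--pure singularities}
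\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in odd characteristic and in any dimension, normal quasi--Gorenstein $W\cO$--rational singularities are canonical if they are quasi--$F^\infty$--pure. If they are uniformly so, $\bQ_p$--rationality suffices. For threefolds, and over a perfect field for fourfolds and for projective varieties with isolated singularities, we need only quasi--$F$--purity. This answers a question of Baudin, Patakfalvi, R\"osler and Zdanowicz.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational Gorenstein singularity is canonical. In characteristic $p>0$ it is natural to weaken both hypotheses, because klt singularities can fail to be rational or Cohen--Macaulay. One replaces ``Gorenstein'' by ``quasi--Gorenstein'', and ``rational'' by ``$W\cO$--rational'' or by the still weaker ``$\bQ_p$--rational''. The cone over a supersingular K3 surface shows that a condition on Frobenius is then needed.

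Baudin, Patakfalvi, R\"osler and Zdanowicz proved that normal, quasi--Gorenstein, $F$--pure, $\bQ_p$--rational singularities are canonical in two cases \cite[Theorems B and C]{BPRZ}. The first is that of threefolds with $p\neq2$. The second is that of fourfolds over a perfect field with $p>5$, assuming that all birational models have log resolutions. They suggested that for $W\cO$--rational singularities the right condition is Yobuko's quasi--$F$--purity \cite{Yob}, and they asked the following for threefolds. (The quasi--Gorenstein hypothesis appears in the diagram accompanying their question.)

\begin{questionintro}
For $p\neq2$, is a normal, quasi--Gorenstein, quasi--$F$--pure, $W\cO$--rational singularity canonical?
\end{questionintro}

Tanaka, Witaszek and Yobuko \cite{TWY} introduced iterated forms of quasi--$F$--purity, which are related as follows:
\[
F\text{--pure}\ \Rightarrow\ \text{uniformly quasi--}F^\infty\text{--pure}\ \Rightarrow\ \text{quasi--}F^\infty\text{--pure}\ \Rightarrow\ \text{quasi--}F\text{--pure}.
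\]
The last two notions agree for Gorenstein rings \cite[Theorem H]{KTTWYY}, but not for quasi--Gorenstein threefolds in characteristic $2$ \cite{Bau2}. In the quasi--Gorenstein setting, quasi--$F^\infty$--purity is known to imply log canonicity \cite{STY}, and so is quasi--$F$--purity when a log resolution exists \cite{Bau2}. Our first theorem gives canonicity, with no bound on the dimension.

\begin{thmletter}[Theorem \ref{thm:A}]\label{A}
Let $X$ be a normal quasi--Gorenstein variety over an $F$--finite field of characteristic $p\neq2$. Then $X$ is canonical in either of the following cases:
\begin{enumerate}[(a)]
\item $X$ is $W\cO$--rational and quasi--$F^\infty$--pure;
\item $X$ is $\bQ_p$--rational and uniformly quasi--$F^\infty$--pure.
\end{enumerate}
\end{thmletter}

Part (b) contains both theorems of \cite{BPRZ}. The only resolution used is the one in the definition of rationality. Our second theorem answers the question for threefolds, and goes beyond them.

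\begin{thmletter}[Theorems \ref{thm:S3}, \ref{thm:three}, \ref{thm:four} and \ref{thm:isolated}]\label{B}
Let $X$ be a normal, quasi--Gorenstein, quasi--$F$--pure, $W\cO$--rational variety over an $F$--finite field $k$ of characteristic $p\neq2$. Then $X$ is canonical and quasi--$F^\infty$--pure in each of the following cases:
\begin{enumerate}[(a)]
\item $\dim X\le3$;
\item $\dim X=4$, the field $k$ is perfect and $X$ is of finite type;
\item $k$ is perfect and $X$ is projective with isolated singularities; more generally, $k$ is perfect and $X$ is of finite type, Witt--Cohen--Macaulay, and Cohen--Macaulay outside a finite set of closed points;
\item $X$ is $S_3$.
\end{enumerate}
In any dimension, $X$ is Cohen--Macaulay and canonical at its points of codimension three.
\end{thmletter}

\begin{remintro}
\begin{itemize}
\item The condition $p\ne2$ is necessary for Theorem \ref{A} and for Theorem \ref{B}(a)--(c). The cone over a singular Enriques surface $S$ used in \cite{BPRZ} is $F$--pure, quasi--Gorenstein and not canonical. It is $W\cO$--rational by \cite[Theorem 4.7.4]{CR}, because $H^i(S,W\cO_S)$ is torsion for $i>0$.
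\item The word ``uniformly'' cannot be removed from Theorem \ref{A}(b), and $W\cO$ cannot be replaced by $\bQ_p$ in Theorem \ref{B}. The cone over a supersingular elliptic curve is a counterexample to both changes.
\item We do not settle the question in full. Over a perfect field, it remains open in dimension at least five outside the cases above. By Theorem \ref{A}, a counterexample could not be quasi--$F^\infty$--pure.
\end{itemize}
\end{remintro}

\subsection{Strategy of proofs}

We do not use the minimal model program. Instead, we prove that the Verschiebung $V$ is injective on the top local cohomology $M$ of $W\cO_X$ at every point. Dually, this makes $\bigcup_rW_r\omega_X$ a $p$--divisible sheaf. Rationality says that a fixed power of $p$ carries this sheaf into the forms regular on a resolution, so canonicity follows. For Gorenstein rings the injectivity is automatic. This is also how vanishing Bockstein operators are used for proper varieties in \cite{PZ,Bau2}.

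Consider a point of smallest codimension where $V$ is not injective, and let $U$ be its punctured spectrum.\medskip

\emph{The $F$--pure case:} The obstructions assemble into a character $\pi_1(U)\to1+p\bZ_p$, modelled on the orientation character of a Poincar\'e duality pro-$p$ group \cite{Ser}. For odd $p$ the target is torsion--free. Rationality then forces the character to be trivial.\medskip

\emph{The quasi--$F^\infty$--pure case:} For odd $p$, the torsion of $M$ is generated by a lift of the socle. If the point is not $F$--pure, Frobenius is nilpotent on this torsion, which contradicts quasi--$F^\infty$--purity.\medskip

\emph{The quasi--$F$--pure case:} Here we use cup products on $U$. For threefolds, they prevent Frobenius from being nilpotent. For fourfolds, we use a local form of the Euler characteristic argument of \cite{BPRZ}. In higher dimension, the kernel and the image of Frobenius are both Lagrangian, which gives a parity contradiction.

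\subsection{Notation and basic definitions}

\begin{itemize}
\item The base field $k$ is $F$--finite of characteristic $p>0$. A variety is an integral separated scheme essentially of finite type over $k$. A resolution is a projective birational morphism from a regular variety.
\item A normal variety is quasi--Gorenstein if $\omega_X$ is invertible.
\item On Witt vectors, $F$ is the Frobenius and $[a]$ is the Teichm\"uller lift. We have $FV=VF=p$ and $V(x)y=V(xF(y))$.
\item If $u$ is an endomorphism of $G$, then $G[u]$ is its kernel. Length is denoted by $\ell$.
\end{itemize}

\section{Preliminaries}

Throughout the paper, $X$ is a normal quasi--Gorenstein variety.

\subsection{Witt canonical sheaves and quasi--$F$--purity}

Choose injective hulls $I_1\subset I_2\subset\cdots$ of $k$ over the rings $W_r(k)$, and compatible isomorphisms $I_r\cong F^!I_r$. These exist because $F^!I_r$ is again an injective hull and units lift along $W_{r+1}(k)\to W_r(k)$. By exceptional pullback we obtain dualizing complexes $W_r\omega_X^\bullet$. We shift them so that their first non--zero cohomology sheaf
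\[
N_r:=W_r\omega_X
\]
lies in degree $0$. Restriction, $V$ and $F$ dualize respectively to
\[
N_r\subset N_{r+1},\qquad f\colon N_{r+1}\to F_*N_r,\qquad C\colon F_*N_r\to N_r .
\]
On $N:=\bigcup_rN_r$ we have $fC=Cf=p$ and $N[f^r]=N_r$. The dual of $0\to F_*W_r\cO_X\to W_{r+1}\cO_X\to\cO_X\to0$ gives an exact sequence
\begin{equation}\label{eq:N}
0\to N_1=\omega_X\to N_{r+1}\xrightarrow{\ f\ }F_*N_r\to\cH^1(\omega_X^\bullet).
\end{equation}
All of this commutes with \'etale base change.

\begin{definition}
We call $X$ \emph{$r$--quasi--$F^e$--pure} if $\omega_X\subset C^e(N_r)$. It is \emph{quasi--$F^e$--pure} if this holds for some $r$, and \emph{quasi--$F^\infty$--pure} if it is quasi--$F^e$--pure for all $e$. We add \emph{uniformly} if one $r$ works for all $e$.
\end{definition}

For quasi--Gorenstein $X$ these are the local notions of \cite{TWY}; see \cite[Section 3]{Bau2}. The case $e=1$ is quasi--$F$--purity, and the case $r=1$ is $F$--purity.

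\begin{definition}
A point $x\in X$ is \emph{unobstructed} if $f\colon N_{r+1}\to F_*N_r$ is surjective at $x$ for all $r$. Otherwise it is \emph{obstructed}.
\end{definition}

By \eqref{eq:N}, Cohen--Macaulay points are unobstructed. This includes all points of codimension at most two.

\begin{lemma}\label{lem:divisible}
If $X$ is quasi--$F$--pure and $x$ is unobstructed, then $N_x=CN_x=pN_x$. In particular, $X$ is quasi--$F^\infty$--pure at $x$.
\end{lemma}

\begin{proof}
We work with stalks, so that $N=fN$ and $N_1\subset CN$. Suppose that $N_r\subset CN$, and let $\zeta\in N_{r+1}$. Then $f\zeta\in CN=fCN$, so $\zeta\in CN+N_1=CN$. By induction, $N=CN=CfN=pN$.
\end{proof}

\subsection{Local cohomology of Witt vectors}\label{ss:local}

The following notation is used whenever a point $x\in X$ is fixed. Let $(R,\fm,\kappa)$ be the strict henselization of $\cO_{X,x}$, let $n=\dim R$, and let $U$ be the punctured spectrum. We write $\omega$ for a generator of $\omega_R$. Put
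\[
H^i=H^i_\fm(R),\qquad A^i=H^i_\fm(WR),\qquad D^i=H^i_\fm(WR/p),\qquad M=A^n .
\]
These groups are defined by the \v Cech complex of a system of parameters, applying $W(-)$ or $W(-)/p$ to each localization of $R$. For $i\ge2$ they are the groups $H^{i-1}(U,-)$, so they carry cup products. The socle of $H^n$ is one--dimensional, and we denote it by $\soc$.

Local cohomology over the Noetherian ring $W_rR$ is Artinian. By Mittag--Leffler,
\[
A^i=\varprojlim H^i_\fm(W_rR),\qquad D^i=\varprojlim H^i_\fm(W_rR/p).
\]
Hence both are $V$--adically separated. Moreover $M$ is $V$--adically complete, with $M/V^rM=H^n_\fm(W_rR)$. We have exact sequences
\begin{equation}\label{eq:les}
0\to A^i/V\to H^i\to A^{i+1}[V]\to0,\qquad 0\to A^i/p\to D^i\to A^{i+1}[p]\to0 .
\end{equation}
Local duality gives a pairing $\langle\,,\rangle$ between $N_r$ and $M/V^rM$, under which $f$ is adjoint to $V$ and $C$ is adjoint to $F$.

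\begin{lemma}\label{lem:duality}
Assume that $n\ge3$.
\begin{enumerate}[(a)]
\item The point $x$ is unobstructed if and only if $M[V]=0$.
\item The module $H^2$ has finite length. Suppose that all proper generizations of $x$ are unobstructed. Then $M[V]\cap V^rM=0$ for $r\gg0$, and $M[V]=0$ if $H^2=0$.
\item If $U$ is Cohen--Macaulay, then $H^i$ has finite length for $i<n$, and the cup product $H^i\times H^{n+1-i}\to H^n$ is perfect for $2\le i\le n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cokernel of $f\colon N_{r+1}\to F_*N_r$ is dual to the kernel of $V\colon M/V^rM\to M/V^{r+1}M$. This kernel is the image $K_r$ of $M[V]$ in $M/V^rM$. This proves (a).

The complex $R\Gamma_\fm(\omega_R^\bullet)$ is concentrated in degree $n$. Therefore $H^2\cong H^2_\fm(\omega_R)\cong\Gamma_\fm\cH^1(\omega_R^\bullet)$, which has finite length. Under the hypothesis of (b), the cokernel of $f$ embeds in this module by \eqref{eq:N}. So $\ell(K_r)\le\ell(H^2)$, and the surjections $K_{r+1}\to K_r$ are eventually bijective. This proves (b).

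In (c) we have $\omega_R^\bullet|_U\cong\cO_U$. Thus $\cH^j(\omega_R^\bullet)$ has finite length for $j\geq1$, and it equals $H^j(U,\cO_U)$ for $1\le j\le n-2$. Local duality pairs it perfectly with $H^{n-j}$. Up to sign, this Yoneda pairing is the cup product.
\end{proof}

Consider the ring homomorphisms $\pr\colon W\cO/p\to\cO$ and $\varphi\colon\cO\to W\cO/p$, where $\pr$ is the projection and $\varphi(a)=[a]^p$. They satisfy
\[
\varphi\circ\pr=F,\qquad \pr\circ\,\varphi=F,\qquad V\circ\varphi=0 .
\]
We use the same letters on cohomology, and we also write $\pr$ for $A^i\to H^i$.

\begin{lemma}\label{lem:qF}
Assume that $R$ is quasi--$F$--pure and $n\geq3$.
\begin{enumerate}[(a)]
\item The map $\varphi\colon H^i\to D^i$ is injective, and the kernel of $\pr\colon D^i\to H^i$ is $VD^i$.
\item If $R$ is quasi--$F^e$--pure and $y\in M$ satisfies $F^ey=0$, then $y\in VM$.
\item The group $A^2$ has no $p$--torsion.
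\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega=C\eta$, so that $p\eta=f\omega=0$. For $w\in W\cO$ we get $fC(w\eta)=0$, that is, $C(w\eta)\in\cO\omega$. Hence $w\mapsto C(w\eta)/\omega$ is a left inverse of $\varphi$. It follows that $\varphi$ is injective on cohomology, and that $D^i$ surjects onto $H^i_\fm(WR/FWR)$. Now use the sequence
\[
0\to W\cO/FW\cO\xrightarrow{V}W\cO/p\xrightarrow{\pr}\cO\to0
\]
to obtain (a).

For (b), write $\omega=C^e\eta$. Then $\langle\omega,y\rangle=\langle\eta,F^ey\rangle=0$, so $\pr(y)=0$.

For (c), note that $V$ is injective on $A^2$ because $H^1=0$. Suppose that $F$ kills a non--zero class. Dividing by a power of $V$, we find $\alpha\notin VA^2$ with $F\alpha=0$. Then $\varphi(\pr\alpha)=0$, contradicting (a). So $p=VF$ is injective.
\end{proof}

\subsection{Variants of rational singularities}

\begin{definition}\label{def:rational}
We call $X$ \emph{$W\cO$--rational} (resp.\ \emph{$\bQ_p$--rational}) if there are a resolution $\pi\colon Y\to X$ and an integer $a$ such that $p^a$ kills $R^i\pi_*W_r\cO_Y$ (resp.\ $R^i\pi_*\bZ/p^r$) for all $i,r\ge1$.
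\end{definition}

This is the meaning of $R^i\pi_*W\cO_{Y,\bQ}=0$, resp.\ $R^i\pi_*\bQ_p=0$; see \cite[Section 3]{PZ}.

On a coherent $W_r\cO_X$--module with Frobenius, $F-1$ is surjective in the \'etale topology. The functor $\ker(F-1)$ is exact, and it kills exactly the modules on which $F$ is nilpotent \cite{BL}. By the Artin--Schreier--Witt sequence, $\bQ_p$--rationality is therefore equivalent to the following condition:
\begin{equation}\label{eq:nil}
\text{for each $r$ there is $e\geq0$ such that $p^aF^e=0$ on $R^i\pi_*W_r\cO_Y$ for all $i\ge1$.}
\end{equation}
The $W\cO$--rational case is the one where $e=0$ always works.

\begin{proposition}\label{prop:canonical}
Suppose that every point of $X$ is unobstructed. Assume that $X$ is either $W\cO$--rational and quasi--$F$--pure, or $\bQ_p$--rational and uniformly quasi--$F^\infty$--pure. Then $X$ is canonical.
\end{proposition}

\begin{proof}
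Let $Q_r$ be the cokernel of the trace $\pi_*W_r\omega_Y\to N_r$. By duality, $Q_r$ embeds in $\mathcal Ext^1(\tau_{\ge1}R\pi_*W_r\cO_Y,W_r\omega_X^\bullet)$. This sheaf has a $C$--stable filtration with at most $\dim X$ steps, whose graded pieces are subquotients of the sheaves $\mathcal Ext^{1+i}(R^i\pi_*W_r\cO_Y,W_r\omega_X^\bullet)$. Put $b=a\dim X$. By \eqref{eq:nil}, for each $r$ there is $e$ with $p^bC^eQ_r=0$, and $e=0$ in the first case.

We now work in a local ring of $X$, where $N=p^bN$ by Lemma \ref{lem:divisible}. In the first case, $\omega\in p^bN_r$ for some $r$. In the second case, there is $r_0$ with $\omega\in C^eN_{r_0}$ for all $e$. Since $N_{r_0}$ is finitely generated, $N_{r_0}\subset p^bN_r$ for some $r$. Thus $\omega\in p^bC^eN_r$ for all $e$.

In both cases, $\omega$ comes from $\pi_*W_r\omega_Y$. The trace commutes with $f$. It is injective, since $\pi$ is birational and $W_r\omega_Y$ has no embedded points. As $f\omega=0$, we obtain $\omega\in\pi_*\omega_Y$. Therefore $K_Y-\pi^*K_X$ is effective. Since $Y$ is regular, $X$ is canonical.
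\end{proof}

The next lemma replaces a Grauert--Riemenschneider type vanishing theorem. Its proof follows Grothendieck's algebraization of formal line bundles on punctured spectra \cite{SGA2}.

\begin{lemma}\label{lem:H2}
Let $x\in X$ be a point with $n\ge3$.
\begin{enumerate}[(a)]
\item If $X$ is $\bQ_p$--rational, every continuous homomorphism $\pi_1(U)\to\bZ_p$ is zero.
\item If $X$ is $W\cO$--rational and quasi--$F$--pure, then $A^2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $Y$ by $Y\times_X\Spec R$. Let $\alpha\in A^2=H^1(U,W\cO)$, with images $\alpha_r\in H^1(U,W_r\cO)$. We claim that $\pi^*\alpha_r$ extends to a class in $H^1(Y,W_r\cO)$.

The Artin--Hasse exponential makes $W(B)$ a direct summand of $1+tB[[t]]$, naturally in the $\bF_p$--algebra $B$. The projection to $W_r(B)$ depends only on the class modulo $t^{p^r}$. So a \v Cech cocycle for $\alpha$ defines compatible line bundles $L_j$ on $U_j=U\times\Spec\bF_p[t]/t^j$, with $L_1=\cO_U$.

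Let $\cK^\bullet$ be the inverse limit of their \v Cech complexes. It is a complex of $t$--adically complete, $t$--torsion--free modules over $S=R[[t]]$. Put $P=H^0(\cK^\bullet)$ and $Q=H^1(\cK^\bullet)$. We have
\[
0\to P/tP\to R\to Q[t]\to0,\qquad Q/tQ\subset H^2 .
\]
Choose finitely many cocycles generating $Q/tQ$. By successive approximation in $\cK^\bullet$, they generate $Q$ over $S$. Since $Q/tQ$ has finite length, so does $Q[t]$. Thus $P/tP$ is an ideal containing a power of $\fm$, and $P$ is finitely generated. As $P$ is $t$--torsion--free, it is invertible at the points of $U\subset\Spec S$. The natural maps $P|_{U_j}\to L_j$ are isomorphisms, because they are so modulo $t$.

The scheme $Y_S=Y\times_R\Spec S$ is integral, and its closed points lie on the regular Cartier divisor $Y=\{t=0\}$. Hence $Y_S$ is regular, and the reflexive hull of the pullback of $P$ is a line bundle. Restrict this line bundle modulo $t^{p^r}$ and apply the projection
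\[
(\cO_Y[t]/t^{p^r})^\times=\cO_Y^\times\times\bigl(1+t\,\cO_Y[t]/t^{p^r}\bigr)\to W_r\cO_Y .
\]
The resulting class extends $\pi^*\alpha_r$, which proves the claim.

Since $\pi_*W_r\cO_Y=W_r\cO$, pullback is injective on $H^1(U,W_r\cO)$. Hence \eqref{eq:nil} gives $p^aF^e\alpha_r=0$. In case (b) this says that $p^aA^2=0$, and Lemma \ref{lem:qF}(c) concludes.

For (a), note that $F-1$ is surjective on $H^0(U,W_r\cO)=W_rR$. So $H^1(U,\bZ/p^r)$ embeds in the $F$--fixed part of $H^1(U,W_r\cO)$. Thus $p^a$ kills the torsion--free group $\Hom(\pi_1(U),\bZ_p)$.
\end{proof}

\section{The case of $F$--pure points}

\begin{proposition}\label{prop:Fpure}
Let $p\ne2$, let $X$ be $\bQ_p$--rational, and let $x$ be a point whose proper generizations are unobstructed. If $R$ is $F$--pure, then $x$ is unobstructed.
\end{proposition}

\begin{proof}
We may assume that $n\ge3$. Set $H=H^1(U,\cO)$, which has finite length.\medskip

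\emph{Step 1: Frobenius and the Cartier operator on $H$.}
As $C$ is surjective on $\omega_R\cong R$, there is a generator $\omega$ such that $C\omega$ is a generator. Indeed, the two proper subgroups $\fm\omega_R$ and $C^{-1}(\fm\omega_R)$ cannot cover $\omega_R$. Write $C\omega=c\omega$ and choose $u\in R$ with $u^{p-1}=c$. Replacing $\omega$ by $u^p\omega$, we arrange that $C\omega=\omega$. We identify $N_1$ with $\cO$ through $\omega$. Then
\[
C(aFv)=C(a)v\qquad(a\in R,\ v\in H),
\]
and in particular $CF=1$ on $H$.

We claim that a submodule $K\subset H$ on which $C$ acts nilpotently is zero. The submodule $K'=\sum_{e\ge0}R\cdot F^e(K)$ is stable under $F$, and the sum is finite. Since $C(R\cdot F^eK)\subset R\cdot F^{e-1}K$ for $e\ge1$, some power $C^e$ kills $K'$. Hence $K'=C^eF^eK'=0$.

Next, $F$ is nilpotent on $\fm H$, and $F-1$ is surjective on $H/\fm H$ because $\kappa$ is separably closed. So $F-1$ is surjective on $H$. By the Artin--Schreier sequence, $H^2(U,\bF_p)\to H^2(U,\cO)$ is injective, and every $F$--fixed element of $H$ comes from $H^1(U,\bF_p)$.\medskip

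\emph{Step 2: admissible characters.}
Let $G_r=(1+p\bZ_p)/(1+p^r\bZ_p)$. Given $\chi\in H^1(U,G_r)=\Hom(\pi_1(U),G_r)$ and $s\le r$, let $N_s^\chi$ be the twist of $N_s|_U$ by $\chi$. The maps $f$ and $C$ act on these twists, and $N_1^\chi=\cO$. By hypothesis, the sequences
\[
0\to\cO\to N^\chi_{s+1}\xrightarrow{f}F_*N_s^\chi\to0\qquad(s<r)
\]
are exact. Call $\chi$ \emph{admissible} if they remain exact on global sections. The unique character with $r=1$ is admissible. We will show that every admissible $\chi$ has an admissible lift to $G_{r+1}$.

Represent $\chi$ by a cocycle $g_{ij}$ on an \'etale cover, and choose lifts $\tilde g_{ij}\in G_{r+1}$. Write $\tilde g_{ij}\tilde g_{jk}=\tilde g_{ik}+p^ro_{ijk}$. The class of $o$ in $H^2(U,\bF_p)$ is the obstruction to lifting $\chi$.

A section $\xi$ of $N_r^\chi$ is a family $\xi_i=g_{ij}\xi_j$. After refining the cover, choose $\tilde\xi_i\in N_{r+1}$ with $f\tilde\xi_i=\xi_i$, and put
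\[
\varepsilon_{ij}=\tilde\xi_i-\tilde g_{ij}\tilde\xi_j\in N_1 .
\]
We have $p^r\tilde\xi_i=C^rf^{r-1}\xi$, and $G_{r+1}$ acts trivially on $N_1$. Therefore
\[
\varepsilon_{ij}+\varepsilon_{jk}-\varepsilon_{ik}=-o_{ijk}\,C^rf^{r-1}\xi .
\]
By admissibility we can take $f^{r-1}\xi=\omega$. Then $o$ vanishes in $H^2(U,\cO)$, and hence in $H^2(U,\bF_p)$. So we may assume that $\tilde g$ is a cocycle, defining a lift $\chi'$ of $\chi$.\medskip

\emph{Step 3: correcting the lift.}
The connecting map $\delta\colon F_*H^0(N_r^\chi)\to H$ for $\chi'$ sends $\xi$ to the class of $\varepsilon$. It is linear and commutes with $C$. It vanishes on $H^0(N^\chi_{r-1})=fH^0(N_r^\chi)$, where $N_0^\chi=0$. By admissibility, $\delta=\psi\circ f^{r-1}$ for an $R$--linear map $\psi\colon F^r_*\omega_R\to H$ that commutes with $C$.

By Step 1, $\psi$ kills the kernel of the surjection $C^r\colon F^r_*\omega_R\to\omega_R=R$. Hence there is $v\in H$ such that
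\[
\delta(\xi)=(C^rf^{r-1}\xi)\,v .
\]
Commutation with $C$ gives $C(av)=C(a)v=C(aFv)$ for all $a\in R$. So $C$ kills $R(v-Fv)$, and Step 1 gives $v=Fv$.

Represent $v$ by an $\bF_p$--valued cocycle $v_{ij}$, and replace $\tilde g_{ij}$ by $\tilde g_{ij}(1+p^rv_{ij})$. This changes $\varepsilon_{ij}$ by $-v_{ij}\,C^rf^{r-1}\xi$. The new connecting map is zero, so the new lift is admissible.\medskip

\emph{Step 4: conclusion.}
We have built a character $\pi_1(U)\to1+p\bZ_p$ whose reductions are all admissible. Since $p\ne2$, we have $1+p\bZ_p\cong\bZ_p$, so the character is trivial by Lemma \ref{lem:H2}(a). Thus $f\colon H^0(U,N_{r+1})\to H^0(U,N_r)$ is surjective for all $r$. The dualizing sheaves $N_r$ are $S_2$, so $x$ is unobstructed.
\end{proof}

\section{The case of quasi--$F^\infty$--pure singularities}

We now study the torsion of $M$. The first lemma is a substitute for the familiar fact that, over an $F$--pure ring, local cohomology of finite length is killed by $\fm$.

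\begin{lemma}\label{lem:killed}
Let $p\ne2$, let $R$ be quasi--$F$--pure with $n\geq3$, and let $a\in\fm$. Let $G$ be one of the following:
\begin{enumerate}[(a)]
\item $D^i$, where $H^i$ has finite length;
\item a submodule of $M$ stable under $F$ and $V$, such that $G\cap VM=VG$ and $\pr(G)$ has finite length.
\end{enumerate}
Then $[a]^pG=0$. Moreover, $a$ kills $H^i$ in case (a) and $\pr(G)$ in case (b).
\end{lemma}

\begin{proof}
Let $c\ge1$ be minimal such that $a^c$ kills $H^i$, resp.\ $\pr(G)$. Then $[a]^cG\subset VG$, by Lemma \ref{lem:qF}(a) in the first case. Put $j=\lceil c/(p-1)\rceil$, so that $pj\ge c+j$. We obtain
\[
[a]^{pj}G\subset[a]^jVG=V([a]^{pj}G).
\]
By separatedness, $[a]^{pj}G=0$.

In case (a), it follows that $\varphi(a^jz)=[a]^{pj}\varphi(z)=0$ for $z\in H^i$. In case (b), it follows that $F([a]^jy)=[a]^{pj}Fy=0$ for $y\in G$. By Lemma \ref{lem:qF}, $a^j$ kills $H^i$, resp.\ $\pr(G)$. Thus $c\le j\le\lceil c/2\rceil$, which forces $c=j=1$.
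\end{proof}

Call $x$ \emph{minimally obstructed} if it is obstructed and its proper generizations are not. Such a point exists whenever an obstructed point does, and it has $n\geq3$.

\begin{proposition}\label{prop:T}
Let $p\neq2$, let $X$ be quasi--$F$--pure and $\bQ_p$--rational, and let $x$ be minimally obstructed. Let $T\subset M$ be the $p$--power torsion submodule. Then:
\begin{enumerate}[(a)]
\item $T$ is killed by a power of $p$, and by $[a]^p$ for all $a\in\fm$;
\item $T\cap VM=VT$, and $\pr$ induces an isomorphism $T/VT\cong\soc$;
\item $F$ kills $\soc$, we have $FT\subset VT$, and $F$ is nilpotent on $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T_b=M[p^b]$. By Lemma \ref{lem:duality}, we have $M[V]\ne0$, and $M[V]\cap p^bM=0$ for all large $b$. Fix such a $b$. If $Vu\in T_b$, then $p^bu\in M[V]\cap p^bM=0$. Hence $T_b\cap VM=VT_b$. Since $T_b\supset M[V]$ is non--zero and separated, $\pr(T_b)\ne0$.

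By Lemma \ref{lem:divisible}, $N$ is $p$--divisible at every point of $U$. So the ideal $J=\{a\in R: a\omega\in p^bN\}$ contains a power of $\fm$. For $a\in J$ and $y\in T_b$ we have $\langle a\omega,y\rangle=0$, that is, $a\pr(y)=0$. Thus $\pr(T_b)$ has finite length. Lemma \ref{lem:killed} now gives $\pr(T_b)=\soc$ and $[a]^pT_b=0$ for $a\in\fm$.

The same holds for $b+1$, so $T_{b+1}=T_b+VT_{b+1}$. Therefore $p^bT_{b+1}=Vp^bT_{b+1}$, and this group is zero by separatedness. Hence $T=T_b$, which proves (a) and (b).

By Proposition \ref{prop:Fpure}, $R$ is not $F$--pure. By duality, $F$ is not injective on $H^n$, so it kills the socle. Then (b) gives $FT\subset VT$, and $F^{2b}T\subset F^bV^bT=p^bT=0$.
\end{proof}

\begin{thm}[Theorem \ref{A}]\label{thm:A}
Let $p\ne2$. If $X$ is $W\cO$--rational and quasi--$F^\infty$--pure, or $\bQ_p$--rational and uniformly quasi--$F^\infty$--pure, then $X$ is canonical.
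\end{thm}

\begin{proof}
In both cases, $X$ is $\bQ_p$--rational and quasi--$F^\infty$--pure. Suppose that there is a minimally obstructed point. Proposition \ref{prop:T} gives $y\in T\setminus VM$ and $e\geq1$ with $F^ey=0$. This contradicts Lemma \ref{lem:qF}(b). So all points are unobstructed, and Proposition \ref{prop:canonical} applies.
\end{proof}

\begin{thm}[Theorem \ref{B}(d)]\label{thm:S3}
If $X$ is $S_3$, quasi--$F$--pure and $W\cO$--rational, then it is canonical and quasi--$F^\infty$--pure. Here $p=2$ is allowed.
\end{thm}

\begin{proof}
By Lemma \ref{lem:duality}(b), there is no minimally obstructed point. Apply Proposition \ref{prop:canonical} and Lemma \ref{lem:divisible}.
\end{proof}

\section{The case of threefolds}

The fourfold case requires the threefold case at non--closed points. For this reason we must allow imperfect residue fields, where counting lengths does not work. We begin with a normal form for $T$.

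\begin{lemma}\label{lem:height}
In the situation of Proposition \ref{prop:T}, there is an integer $h\ge2$ such that:
\begin{enumerate}[(a)]
\item $pT\subset V^hT$, and $Ft\notin V^hT$ for every $t\in T\setminus VT$;
\item some $y\in T\setminus VT$ satisfies $Fy=V^{h-1}y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:qF}(b), $FT\ne0$. Let $h\ge2$ be maximal with $FT\subset V^{h-1}T$. Then $pT=VFT\subset V^hT$. If $t\notin VT$, then $T=WR\cdot t+VT$, so $FT\subset WR\cdot Ft+V^hT$. The maximality of $h$ gives (a).

Put $q=p^h$. Write $Ft=V^{h-1}t'$, where $t'\equiv[c]t\pmod{VT}$. By (a), $c$ is a unit. Since $\kappa$ is separably closed, there is a unit $a$ with $a^{q-1}c\equiv1\pmod\fm$. Then $y=[a]t$ satisfies
\[
Fy=V^{h-1}(y+V^ju)
\]
with $j=1$ and some $u\in T$.

Given such an equation, write $u\equiv[d]y\pmod{VT}$, and choose $a\in R$ with $a^q-a+d\in\fm$. The element $y'=y+V^j([a]y)$ satisfies
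\[
Fy'=V^{h-1}\bigl(y'+V^j(u+[a]^qy-[a]y+[a]^qV^ju)\bigr).
\]
The inner bracket lies in $VT$, so this is an equation of the same form with $j+1$ in place of $j$. The submodule $T=M[p^b]$ is closed in the complete module $M$. Passing to the limit proves (b).
\end{proof}

\begin{thm}[Theorem \ref{B}(a)]\label{thm:three}
Let $p\ne2$, and let $X$ be quasi--$F$--pure and $W\cO$--rational. Then every point of codimension three is unobstructed and Cohen--Macaulay. At such points, $X$ is canonical and quasi--$F^\infty$--pure.
\end{thm}

\begin{proof}
Let $x$ be a point with $n=3$. By Lemma \ref{lem:H2}(b) we have $A^2=0$. So \eqref{eq:les} gives $H^2\cong M[V]$ and $D^2\cong M[p]$. The second isomorphism is $WR$--linear and commutes with $F$ and $V$.

It suffices to show that $x$ is unobstructed. Indeed, this gives $H^2=0$, and Proposition \ref{prop:canonical} and Lemma \ref{lem:divisible} apply to $\Spec\cO_{X,x}$. So assume that $x$ is obstructed, and hence minimally obstructed. Let $T$, $h$ and $y$ be as in Lemma \ref{lem:height}.\medskip

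\emph{Step 1: a cup product.}
We have $py=V^hy$, so a power of $V$ kills $y$. Let $r$ be minimal with $V^ry=0$. Since $V^{h-1}y=Fy\ne0$, we have $r\ge h$. The element $d=V^{r-h}y$ lies in $M[p]=D^2$, and $Fd=V^{h-1}d\ne0$. Thus $z=\pr(d)\in H^2$ is non--zero, and
\[
\varphi(z)=V^{h-1}d .
\]

Frobenius is nilpotent on $D^2\subset T$. As $\varphi$ is injective, it is also nilpotent on $H^2$. By Lemma \ref{lem:duality}(c), there is $z'\in H^2$ with $z\cup z'\ne0$. Replacing $z'$ by $F^{he}z'$ for the largest $e$ that keeps this product non--zero, we obtain
\[
s:=z\cup z'\ne0,\qquad z\cup F^hz'=0 .
\]
By Lemma \ref{lem:killed}, $\fm H^2=0$, so $s\in\soc$. Define
\[
\beta=d\cup\varphi(F^{h-1}z')\in D^3=M/pM .
\]
Then $\pr(\beta)=z\cup F^hz'=0$. The rule $V(u)w=V(uFw)$ gives
\begin{equation}\label{eq:beta}
\varphi(s)=V^{h-1}d\cup\varphi(z')=V^{h-1}\beta .
\end{equation}

\emph{Step 2: $\beta$ comes from $T$.}
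Let $\overline T$ be the image of $T$ in $M/pM$, and let
\[
B=\{\gamma\in M/pM:\ [a]^p\gamma=0\text{ for all }a\in\fm\}.
\]
The submodule $B$ is stable under $V$. It contains $\overline T$ and $\beta$ by Proposition \ref{prop:T}(a). We claim that if $\gamma\in B$ and $V\gamma\in\overline T$, then $\gamma\in\overline T$.

Since $T\cap VM=VT$, we may subtract an element of $\overline T$ and assume that $V\gamma=0$. Then $\gamma$ lifts to $FM+M[V]$. Since $M[V]\subset T$, we may further assume that $\gamma=\varphi(w)$ with $w\in H^3$. For $a\in\fm$ we have $\varphi(aw)=[a]^p\gamma=0$. So $w\in\soc=\pr(T)$, and $\gamma\in F\overline T\subset\overline T$. This proves the claim.

Choose $t\in T\setminus VT$ with $\pr(t)=s$. Then $\varphi(s)$ is the class of $Ft$, so it lies in $\overline T$. By \eqref{eq:beta}, we can apply the claim successively to $V^{h-2}\beta,\dots,V\beta,\beta$. We conclude that $\beta\in\overline T$.\medskip

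\emph{Step 3: the contradiction.}
Since $\pr(\beta)=0$, we have $\beta\in V\overline T$. By \eqref{eq:beta}, $Ft\in V^hT+pM$. But $T\cap pM=pT\subset V^hT$, so $Ft\in V^hT$. This contradicts Lemma \ref{lem:height}(a).
\end{proof}

\section{The case of fourfolds}

From now on, $k$ is perfect and $X$ is of finite type over $k$. At a closed point, $R$ contains its residue field $\kappa=\overline k$. We measure lengths over $W(\kappa)$, so that they are insensitive to Frobenius twists.

\begin{lemma}\label{lem:length}
Let $G$ be a $W(\kappa)$--module with an $F^{-1}$--linear endomorphism $V$. Assume that $G$ is $V$--adically separated and that $G/VG$ has finite length. Then $\ell(G[V])\le\ell(G/VG)$, with equality if and only if $V$ is nilpotent.
\end{lemma}

\begin{proof}
The kernel of the surjection $V\colon V^jG/V^{j+1}G\to V^{j+1}G/V^{j+2}G$ is the image of $G[V]\cap V^jG$. Hence
\[
\ell(V^jG/V^{j+1}G)=\ell(G/VG)-\ell\bigl(G[V]/(G[V]\cap V^jG)\bigr).
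\]
The left side is non--negative, so the chain $G[V]\cap V^jG$ stabilizes. By separatedness, it stabilizes at zero. For $j\gg0$ the left side is therefore $\ell(G/VG)-\ell(G[V])$. It vanishes exactly when $V^jG=0$.
\end{proof}

\begin{thm}[Theorem \ref{B}(b)]\label{thm:four}
Let $p\ne2$, and let $X$ be a quasi--$F$--pure, $W\cO$--rational fourfold. Then $X$ is canonical and quasi--$F^\infty$--pure.
\end{thm}

\begin{proof}
By Theorem \ref{thm:three}, the non--closed points are Cohen--Macaulay. Let $x$ be a closed point. Lemma \ref{lem:duality}(c) gives $\ell(H^2)=\ell(H^3)$, and Lemma \ref{lem:H2}(b) gives $A^2=0$. By \eqref{eq:les} and Lemma \ref{lem:length},
\[
\ell(H^2)=\ell(A^3[V])\le\ell(A^3/V)=\ell(H^3)-\ell(M[V]).
\]
Hence $M[V]=0$. All points are thus unobstructed, and we conclude by Proposition \ref{prop:canonical} and Lemma \ref{lem:divisible}.
\end{proof}

\section{The case of isolated non--Cohen--Macaulay points}

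Following \cite{Bau1}, we call $X$ \emph{Witt--Cohen--Macaulay} if one power of $p$ kills $H^i_x(W_r\cO_X)$ for all closed points $x$, all $r$, and all $i<\dim X$.

Suppose that $X$ is projective with isolated singularities, and let $\pi\colon Y\to X$ be a resolution. By \cite[Theorem A]{Bau1}, one power of $p$ kills $R^j\pi_*W_r\omega_Y$ for all $j,r\ge1$. By duality, it kills $H^i_x(R\pi_*W_r\cO_Y)$ for $i<\dim X$. So if such an $X$ is $W\cO$--rational, then it is Witt--Cohen--Macaulay.

\begin{thm}[Theorem \ref{B}(c)]\label{thm:isolated}
Let $p\ne2$, and let $X$ be quasi--$F$--pure, $W\cO$--rational and Witt--Cohen--Macaulay. If $X$ is Cohen--Macaulay outside a finite set of closed points, then it is canonical and quasi--$F^\infty$--pure.
\end{thm}

\begin{proof}
As before, it is enough to show that no point is obstructed. An obstructed point $x$ is closed and minimally obstructed, and its punctured spectrum is Cohen--Macaulay. By Lemmas \ref{lem:duality}(c) and \ref{lem:killed},
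\[
\cH=\bigoplus_{i=2}^{n-1}H^i
\]
is a finite--dimensional $\kappa$--vector space. We compute the parity of its dimension in two ways.\medskip

\emph{The dimension is odd.}
Let $2\le i<n$. We have $\varphi(H^i)\subset D^i[V]$, so Lemma \ref{lem:qF}(a) gives
\[
\ell(D^i[V])\ge\ell(H^i)\ge\ell(D^i/VD^i).
\]
By Lemma \ref{lem:length}, $V$ is nilpotent on $D^i$, and hence on $A^i/p\subset D^i$. (This is a local form of the finiteness of Witt vector cohomology of quasi--$F$--split varieties; see \cite{Yob2}.) Since a power of $p$ kills $A^i$, the operator $V$ is nilpotent on $A^i$. Thus $\ell(A^i[V])=\ell(A^i/V)$.

By Proposition \ref{prop:T}(b) and Lemma \ref{lem:length}, the non--zero module $M[V]=T[V]$ has length one. Also $A^2[V]=0$, because $H^1=0$. Summing \eqref{eq:les} over $i$, we find
\[
\dim\cH=2\sum_{i=2}^{n-1}\ell(A^i/V)+1 .
\]

\emph{The dimension is even.}
The cup products $H^i\times H^{n+1-i}\to H^n$ take values in $\soc\cong\kappa$. They define a non--degenerate bilinear form on $\cH$. We show that the graded subspaces $\im F$ and $\ker F$ are totally isotropic. Let $u$ and $w$ be classes of complementary degrees.

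First, $Fu\cup Fw=F(u\cup w)=0$ by Proposition \ref{prop:T}(c).

Second, suppose that $Fu=Fw=0$. By Lemma \ref{lem:qF}(a), we can write $\varphi(u)=Vu'$ and $\varphi(w)=Vw'$. Then
\[
\varphi(u\cup w)=Vu'\cup Vw'=V(u'\cup pw')=0,
\]
and so $u\cup w=0$.

Both subspaces therefore have dimension at most $\frac12\dim\cH$. Their dimensions add up to $\dim\cH$, so $\dim\cH$ is even. This contradiction finishes the proof.
\end{proof}

\end{document}
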